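\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Riem}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rst}{\mathrm{rst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\epsilon}

\title{Infinite loop spaces of psc metrics by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

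\begin{document}

\begin{abstract}
Ebert and Randal-Williams showed that certain spaces of positive scalar
curvature metrics are infinite loop spaces, among them the component of the
round metric on $S^d$ for $d\geq 6$. We give a short proof of their theorem in
its full generality.

In place of cobordism categories and parametrised surgery, we use thickened
$2$-complexes inside one fixed manifold. Their disjoint union is a partially
defined sum, and general position shows that this sum gives a special
$\Gamma$-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Riem^+(M)$ for the space of metrics of positive scalar curvature (psc
metrics) on a closed manifold $M$. The surgery theorem of Gromov and Lawson
\cite{GL}, in the form given to it by Chernysh \cite{Che}, allows one to take
connected sums of psc metrics in families. This turns $\Riem^+(S^d)$ into an
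$H$-space when $d\geq 3$. Walsh \cite{Wal} refined the multiplication to an
action of the little $d$-discs operad, so that the union $\Riem^+(S^d)^{\st}$
of the invertible path components is a $d$-fold loop space. Ebert and
Randal-Williams \cite{ERW22} found that this space can be delooped any number
of times.

\begin{MainThm}[Ebert--Randal-Williams]\label{thm:A}
For $d\geq 6$, the space $\Riem^+(S^d)^{\st}$ is weakly equivalent to an
infinite loop space.
\end{MainThm}

The purpose of this paper is to give a simpler proof of this result and of its
generalisation, Theorem \ref{thm:B} below.

\subsection{Stable metrics and the general statement}

A psc metric on a cobordism is \emph{right stable} if gluing it onto any
cobordism which starts at its outgoing boundary induces a weak equivalence of
spaces of psc metrics. Left stability is the dual notion, and a \emph{stable}
metric has both properties (Definition \ref{defn:stable}). For
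$g\in\Riem^+(M)$, the stable metrics on $[0,1]\times M$ with boundary value $g$
at both ends form an $E_1$-space $\Riem^+([0,1]\times M)^{\st}_{g,g}$ under
concatenation $\mu$. The following is Theorem B of \cite{ERW22}.

\begin{MainThm}[Ebert--Randal-Williams]\label{thm:B}
Let $W:\emptyset\leadsto M$ be a cobordism of dimension $d\geq 6$ for which the
inclusion $M\to W$ is $2$-connected. Let $g\in\Riem^+(M)$ be the boundary value
of a right stable psc metric on $W$. Then
$(\Riem^+([0,1]\times M)^{\st}_{g,g},\mu)$ is weakly equivalent, as an
$E_1$-space, to an infinite loop space.
\end{MainThm}

\subsection{Outline of the proof of Theorem \ref{thm:B}}

Let $G$ be the strictly associative model of this $E_1$-space in which
cylinders have variable length. We have to show that $BG$ is an infinite loop
space.

Call a compact codimension zero submanifold $N$ of a $d$-manifold $O$ a
\emph{domain} if $(N,\partial N)$ is $3$-connected. The main examples are
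regular neighbourhoods of $2$-complexes. We consider a category whose objects
are domains in $O$ with suitable psc metrics on their boundaries, and whose
morphisms are right stable metrics on the region between two nested domains.
Its set of objects carries no topology. Let $X(O)$ be its classifying space.

\begin{MainThm}\label{thm:C}
Let $W$ and $g$ be as in Theorem \ref{thm:B}. Then $X(\inter W)\simeq BG$.
Moreover, let $O\subset\inter W$ be an open subset which is homotopy equivalent
to a finite complex and for which $O\to W$ is $2$-connected. Then the inclusion
$X(O)\to X(\inter W)$ is a weak equivalence.
\end{MainThm}

If $O$ is the interior of a domain, then $X(O)\simeq BG$ by a bar construction
argument. The general case reduces to this one because a finite subcomplex of
$X(O)$ involves only finitely many domains. These can be replaced by
neighbourhoods of $2$-complexes, and a finite union of $2$-complexes is again a
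$2$-complex.

Each simplex of $X(\inter W)$ is supported on a domain, and simplices with
disjoint supports can be added. This sum is strictly associative and
commutative, so it defines a $\Gamma$-space. Removing a domain from $W$ does not
change its $2$-type, so by Theorem \ref{thm:C} the requirement that supports be
disjoint has no effect on the homotopy type. This is the Segal condition, and
Theorem \ref{thm:B} follows.

\subsection{Relation to earlier work}

The proof in \cite{ERW22} realises $BG$ as a component of a homotopy fibre of
the forgetful map from a psc cobordism category to an ordinary one. The fibre is
identified, by a topological version of Quillen's Theorem B, for subcategories
which are not closed under disjoint union. To restore disjoint unions, the
parametrised surgery of Galatius and Randal-Williams \cite{GRW} is then carried
out in the presence of psc metrics. The proof below needs none of these steps,
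and it needs no tangential structures or spaces of manifolds. It uses no result
of \cite{ERW22}. Its input from scalar curvature is Theorem \ref{thm:input},
which comes from the earlier papers \cite{BERW,ERW19} and is an input to
\cite{ERW22} as well.

Two ideas are taken from \cite{ERW22}: to deloop by means of a category of right
stable metrics, and to obtain a $\Gamma$-space from disjoint union. The
$\Gamma$-space of tuples with disjoint supports is a familiar construction; see
Schwede's parsummable categories \cite[Construction 4.3]{Sch} or
\cite[\S 3]{Ste}. Discrete posets of subsets of a manifold stand in for spaces
of embeddings in Weiss's work \cite{Wei}, and the principle of applying general
position to finitely many choices at a time also underlies \cite[\S 6]{GRW}.
Krannich and Kupers \cite{KK} established $2$-type invariance and an infinite
loop space structure for a different functor of manifolds, using homological
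stability for the latter.

We do not compare our infinite loop space structure with that of \cite{ERW22}
beyond the underlying $E_1$-structure. Nor do we reprove the results of that
paper on diffeomorphism groups and index theory.

\subsection*{Outline of the paper}

In \S\ref{sec:recollections} we recall stable metrics and define $G$. Domains
and the space $X(O)$ are introduced in \S\ref{sec:domains}, and Theorem
\ref{thm:C} is proved in \S\ref{sec:delooping}. In \S\ref{sec:gamma} we build
the $\Gamma$-space and deduce Theorems \ref{thm:B} and \ref{thm:A}.

\section{Recollections on stable metrics}\label{sec:recollections}

\subsection{Conventions}

From now on $d\geq 6$, and spaces of metrics are simplicial sets. A
multisimplicial set is turned into a space by taking its diagonal. We often use
the \emph{realisation lemma} \cite[\S IV.1]{GJ}: a map of bisimplicial sets
which is a weak equivalence for each fixed value of one index induces a weak
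equivalence on diagonals.

Cobordisms are compact and $d$-dimensional and have collared boundary. For
$C:M_0\leadsto M_1$ and $g_i\in\Riem^+(M_i)$, a $q$-simplex of
$\Riem^+(C)_{g_0,g_1}$ is a family of psc metrics on $C$, parametrised by
$\Delta^q$ and continuous in the $C^\infty$-topology, whose members all equal
$dt^2+g_i$ on a common neighbourhood of $M_i$. This is the singular complex of
the space used in \cite{ERW22}, and it depends only on the germs of the collars.
Fixing the width of the collars, as in \cite{ERW19}, does not change the weak
homotopy type \cite[Lemma 2.1]{BERW}. We write $\cyl$ for a product metric
$dt^2+g$ on a cylinder, and omit boundary conditions when they are clear.

\subsection{Stability}

\begin{defn}\label{defn:stable}
A metric $h\in\Riem^+(C)_{g_0,g_1}$ is \emph{right stable} if the gluing map
\[
\mu(h,\_):\Riem^+(Y)_{g_1,g_2}\lra\Riem^+(C\cup Y)_{g_0,g_2}
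\]
is a weak equivalence for every $Y:M_1\leadsto M_2$ and every
$g_2\in\Riem^+(M_2)$. It is \emph{left stable} if it is right stable on the
reversed cobordism, and \emph{stable} if it is both.
\end{defn}

Metrics in the same component have homotopic gluing maps. So the right stable
metrics form a union of components $\Riem^+(C)^{\rst}_{g_0,g_1}$, as do the
stable ones.

\begin{thm}\label{thm:input}\mbox{}
\begin{enumerate}[(i)]
\item Product metrics on cylinders are stable \cite[Corollary 2.2]{BERW}.
\item If $V:\emptyset\leadsto M$ is a cobordism and $M\to V$ is $2$-connected,
then $\Riem^+(V)^{\rst}_g\neq\emptyset$ for some $g\in\Riem^+(M)$
\cite[Theorem D]{ERW19}.
\item If both inclusions $M_i\to C$ are $2$-connected, then a psc metric on
$C:M_0\leadsto M_1$ is right stable if and only if it is left stable
\cite[Theorem E]{ERW19}.
\end{enumerate}
\end{thm}

The next two lemmas are formal consequences (compare \cite[\S 3.3]{ERW19}).

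\begin{lem}\label{lem:formal}\mbox{}
\begin{enumerate}[(i)]
\item Let $h$ be right stable. Then $h'$ is right stable if and only if
$h\cup h'$ is. Hence $\mu(h,\_)$ restricts to a weak equivalence between the
subspaces of right stable metrics. The dual statement holds for left stability.
\item A metric $h$ is right stable if and only if $h\cup\cyl$ is.
\item Let $h$ and $h'$ be right stable metrics on $C$ and $C'$. Glue some
(possibly none) of the outgoing boundary components of $C$ to incoming boundary
components of $C'$ with the same metric. Then the resulting metric is right
stable.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\mu(h\cup h',\_)=\mu(h,\_)\circ\mu(h',\_)$. By the same
formula and Theorem \ref{thm:input} (i), $h\cup\cyl$ is right stable exactly
when $\mu(h,\_)$ is a weak equivalence for all cobordisms of the form
$([0,\eps]\times M_1)\cup Y$. Such a cobordism is diffeomorphic to $Y$, preserving
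the germs of the collars, and this proves (ii).

For (iii), attach the union to a cobordism $Y$ in two steps: first attach $C'$
to $Y$, and then $C$ to $C'\cup Y$. In each step, declare the incoming boundary
of $Y$, respectively of $C'\cup Y$, to consist of just the components used in
that step. Both steps are then weak equivalences by definition.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $C':M_0\leadsto M_1$ and $C:M_1\leadsto M_2$ be cobordisms such that
$M_1\to C$ and $M_2\to C$ are $2$-connected. Let
$k\in\Riem^+(C)^{\rst}_{g_1,g_2}$, and assume that
$\Riem^+(C')^{\rst}_{g_0,g_1}\neq\emptyset$. Then
\[
\mu(\_,k):\Riem^+(C')^{\rst}_{g_0,g_1}\lra\Riem^+(C'\cup C)^{\rst}_{g_0,g_2}
\]
is a weak equivalence.
\end{lem}

\begin{proof}
By Theorem \ref{thm:input} (iii), $k$ is left stable. So it suffices to show
that $c\in\Riem^+(C')_{g_0,g_1}$ is right stable whenever $c\cup k$ is. Pick a
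right stable metric in $\Riem^+(C')_{g_0,g_1}$ and write it as $c_0\cup\cyl$,
where the cylinder is a thin collar $J$ of $M_1$. By Lemma \ref{lem:formal}
(ii), $c_0$ is right stable. Hence $c$ lies in the component of $c_0\cup a$ for
some $a\in\Riem^+(J)_{g_1,g_1}$.

Now apply Lemma \ref{lem:formal} (i) and Theorem \ref{thm:input} (iii) in turn.
As $c_0\cup a\cup k$ is right stable, so is $a\cup k$. As $J\cup C\cong C$, the
metric $a\cup k$ is left stable, and therefore so is $a$. As $J$ is a cylinder,
$a$ is right stable. Hence so are $c_0\cup a$ and $c$.
\end{proof}

\subsection{The Moore monoid}

Fix a closed $(d-1)$-manifold $M$ and $g\in\Riem^+(M)$. Let $C:M_0\leadsto M$ be
a cobordism and let $g_0\in\Riem^+(M_0)$. We also allow the degenerate case
$C=M$, $g_0=g$. Put $C_\ell:=C\cup([0,\ell]\times M)$ and
\[
R(C):=\bigcup_{n\geq 1}\Riem^+(C_n)^{\rst}_{g_0,g},
\]
where all metrics are extended by $dt^2+g$ to
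$C_\infty:=C\cup([0,\infty)\times M)$.

\begin{defn}
A $q$-simplex of $E(C)$ is a pair $(\ell,k)$, where
$\ell:\Delta^q\to[0,\infty)$ is continuous and $k$ is a $q$-simplex of $R(C)$
which equals $dt^2+g$ on a neighbourhood of
$\{(u,t,m)\mid t\geq\ell(u)\}$ in $\Delta^q\times C_\infty$. In the degenerate
case we write $G=G(M,g):=E(M)$.

For $q$-simplices $(\ell,k)$ of $E(C)$ and $(\ell',c)$ of $G$, put
$(\ell,k)\cdot(\ell',c):=(\ell+\ell',k')$, where $k'_u$ is $k_u$ on
$C_{\ell(u)}$ and is the translate of $c_u$ on $[\ell(u),\infty)\times M$.
\end{defn}

By Lemma \ref{lem:formal}, this makes $G$ a simplicial monoid and $E(C)$ a right
$G$-space.

\begin{lem}\label{lem:moore}\mbox{}
\begin{enumerate}[(i)]
\item The map $\Riem^+([0,1]\times M)^{\st}_{g,g}\to G$, $c\mapsto(1,c)$, is a
weak equivalence. For nondegenerate $C$, so is the map
$\Riem^+(C)^{\rst}_{g_0,g}\to E(C)$, $k\mapsto(0,k)$.
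\item For each vertex $e$ of $E(C)$, the map $G\to E(C)$, $c\mapsto e\cdot c$,
is a weak equivalence. In particular, $\pi_0(G)$ is a group.
\end{enumerate}
\end{lem}

\begin{proof}
The map $E(C)\to R(C)$ forgetting $\ell$ is a trivial Kan fibration. Indeed,
given $k$ on $\Delta^q$ and an admissible $\ell$ on $\partial\Delta^q$, any
nonnegative continuous extension of $\ell$ is admissible near
$\partial\Delta^q$ by compactness. It becomes admissible everywhere after adding
a large multiple of a nonnegative function which vanishes exactly on
$\partial\Delta^q$.

Extension by a cylinder is a weak equivalence on spaces of right stable metrics,
by Theorem \ref{thm:input} (i) and Lemma \ref{lem:formal} (ii). On cylinders,
right stable metrics are stable by Theorem \ref{thm:input} (iii). This proves
(i).

For (ii), let $e=(\ell,k)$. After forgetting lengths, the map is the union over
$n$ of the maps $\mu(k|_{C_\ell},\_)$ defined on
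$\Riem^+([0,n]\times M)^{\rst}_{g,g}$. These are weak equivalences by Lemma
\ref{lem:formal} (i) and (ii).
\end{proof}

Thus $G$ is the strict model for the $E_1$-space
$(\Riem^+([0,1]\times M)^{\st}_{g,g},\mu)$, in the same way that Moore loops are
the strict model for a loop space.

\section{The category of domains}\label{sec:domains}

In this section, $U$ is a smooth $d$-manifold without boundary.

\subsection{Domains}

\begin{defn}
A \emph{domain} in $U$ is a compact smooth submanifold $N\subset U$ of
codimension zero, possibly empty, such that $\partial N\to N$ is $3$-connected.
\end{defn}

Disjoint unions of domains are domains, and so is the result of adding an
external collar to a domain or of removing an internal one.

\begin{lem}\label{lem:complement}
Let $V$ be a compact $d$-manifold, let $N\subset\inter V$ be a domain and put
$C:=V\setminus\inter N$. Then $C\to V$ is $3$-connected. If $N\to V$ and
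$\partial V\to V$ are $2$-connected, then so are $\partial N\to C$ and
$\partial V\to C$.
\end{lem}

\begin{proof}
Up to homotopy, $N$ is obtained from $\partial N$, and hence $V$ from $C$, by
attaching cells of dimension at least $4$. So $C\to V$ is $3$-connected, and a
map to $C$ is $2$-connected as soon as its composite to $V$ is.
\end{proof}

Fix a smooth triangulation of $U$. By a \emph{$2$-polyhedron} we mean a compact
subpolyhedron of $U$ of dimension at most $2$. A finite union of $2$-polyhedra
is a $2$-polyhedron. We need two classical facts.
\begin{enumerate}[(a)]
\item Let $L$ be a finite simplicial complex of dimension at most $2$, let
$\Omega\subset U$ be open, and let $f:L\to\Omega$ restrict to a PL embedding on
a subcomplex $K$. Since $d>4$, the map $f$ is homotopic relative to $K$ to a PL
embedding in $\Omega$ \cite[Chapter 5]{RS}.
\item Every neighbourhood of a $2$-polyhedron $K$ contains a smooth regular
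neighbourhood $N$ of $K$ \cite{Hir}. This is a compact smooth submanifold of
codimension zero with $K\subset\inter N$, such that $K\to N$ and
$\partial N\to N\setminus K$ are homotopy equivalences.
\end{enumerate}
In (b), the map $N\setminus K\to N$ is $(d-3)$-connected by general position.
Since $d\geq6$, it follows that $N$ is a domain.

\begin{lem}\label{lem:spines}
Let $\cO$ be a finite collection of open subsets of $U$, each homotopy
equivalent to a finite complex. Then there are domains $D(\Omega)\subset\Omega$,
for $\Omega\in\cO$, such that each inclusion $D(\Omega)\to\Omega$ is
$2$-connected and $D(\Omega)\subset D(\Omega')$ whenever $\Omega\subset\Omega'$.
\end{lem}

\begin{proof}
We first find $2$-polyhedra $K(\Omega)$ with these properties, treating smaller
sets first. Let $K\subset\Omega$ be the union of the $K(\Omega')$ with
$\Omega'\subsetneq\Omega$. Since $\Omega$ has the homotopy type of a finite
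complex, the inclusion of $K$ extends to a homotopy equivalence $L\to\Omega$,
where $L$ is a finite simplicial complex containing a triangulation of $K$ as a
subcomplex (take a simplicial mapping cylinder). The restriction to the
$2$-skeleton of $L$ is $2$-connected. By (a) it is homotopic relative to $K$ to
a PL embedding, and we let $K(\Omega)$ be the image.

Now treat larger sets first. By (b), choose a smooth regular neighbourhood
$D(\Omega)$ of $K(\Omega)$ which lies in $\Omega$ and in $\inter D(\Omega')$ for
all $\Omega'\supsetneq\Omega$.
\end{proof}

\subsection{The category}

For domains $N\subset N'$, write $N\preceq N'$ if each component of $N$ either
lies in $\inter N'$ or is a component of $N'$. This is a partial order. If
$N\preceq N'$, then the closure $[N,N']$ of $N'\setminus N$ is a cobordism from
$\partial N\setminus\partial N'$ to $\partial N'\setminus\partial N$.

\begin{defn}
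An object $x$ of $\cP(U)$ consists of a domain $N_x\subset U$, the germ of a
two-sided collar of $\partial N_x$ in $U$, and a metric
$g_x\in\Riem^+(\partial N_x)$ such that
$\Riem^+(N_x)^{\rst}_{g_x}\neq\emptyset$. Here $N_x$ is regarded as a cobordism
$\emptyset\leadsto\partial N_x$.

If $N_x\preceq N_y$, and if the collars and the metrics of $x$ and $y$ agree on
$\partial N_x\cap\partial N_y$, then the space of morphisms is
\[
\cP(x,y):=\Riem^+([N_x,N_y])^{\rst}_{g_x,g_y}.
\]
Otherwise it is empty. Composition is the union of metrics.
\end{defn}

Composites are right stable by Lemma \ref{lem:formal} (iii), and the identity of
$x$ is the empty metric on $[N_x,N_x]=\emptyset$. So $\cP(U)$ is a small category
enriched in simplicial sets. By Theorem \ref{thm:input} (ii), every domain
underlies an object.

\begin{defn}
Let $X(U)$ be the classifying space of $\cP(U)$. Thus a $p$-simplex $\sigma$ of
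$X(U)$ consists of objects $x_0,\ldots,x_p$ and a $p$-simplex of each
$\cP(x_{i-1},x_i)$. Its \emph{support} is the domain $\supp\sigma:=N_{x_p}$.
\end{defn}

The following properties are immediate from the definitions, together with Lemma
\ref{lem:formal} (iii) for the second.
\begin{enumerate}[(X1)]
\item Simplicial operators do not enlarge supports. For an open subset
$O\subset U$, the subspace $X(O)\subset X(U)$ consists of the simplices with
support in $O$.
\item Two $p$-simplices $\sigma,\sigma'$ with disjoint supports have a sum
$\sigma+\sigma'$, formed by taking the disjoint unions of all their domains,
collars and metrics. Its support is $\supp\sigma\sqcup\supp\sigma'$. The sum is
associative and commutative, it commutes with simplicial operators, and the
unique $p$-simplex with empty support is a unit.
\end{enumerate}
Common components are allowed in the definition of $\preceq$ for the sake of
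(X2), where one has to add identities to other morphisms.

\section{The delooping theorem}\label{sec:delooping}

\subsection{Interiors of domains}

\begin{prop}\label{prop:bar}
Let $V$ be a compact $d$-manifold such that $\partial V\to V$ is $2$-connected,
let $g\in\Riem^+(\partial V)$ satisfy $\Riem^+(V)^{\rst}_g\neq\emptyset$, and put
$G:=G(\partial V,g)$. For open $O\subset\inter V$ there are maps
\[
X(O)\stackrel{\alpha}{\longleftarrow}T(O)\stackrel{\beta}{\lra}BG,
\]
natural with respect to inclusions, such that
\begin{enumerate}[(i)]
\item $\alpha$ is always a weak equivalence, and
\item $\beta$ is a weak equivalence if $O=\inter N$ for a domain
$N\subset\inter V$ such that $N\to V$ is $2$-connected.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be an object of $\cP(\inter V)$. By Lemma \ref{lem:formal} (i), gluing in
a right stable metric on $N_x$ gives a weak equivalence
\begin{equation}\label{eq:nonempty}
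\Riem^+(V\setminus\inter N_x)^{\rst}_{g_x,g}\simeq\Riem^+(V)^{\rst}_g\neq\emptyset.
\end{equation}
So the right $G$-space $E(x):=E(V\setminus\inter N_x)$, formed with the boundary
condition $g_x$, is nonempty. By Lemma \ref{lem:formal} (iii), gluing makes $E$ a
contravariant functor from $\cP(\inter V)$ to right $G$-spaces. Let $T(O)$ be the
double bar construction \cite{May}, that is, the diagonal of
\[
(p,r)\longmapsto\coprod_{x_0,\ldots,x_p\in\cP(O)}
\cP(x_0,x_1)\times\cdots\times\cP(x_{p-1},x_p)\times E(x_p)\times G^r.
\]
The map $\alpha$ forgets $E(x_p)\times G^r$, and $\beta$ forgets everything but
$G^r$.

For fixed $p$, the map $\alpha$ is a disjoint union of projections away from
factors $B(E(x_p),G,*)$. By Lemma \ref{lem:moore} (ii), such a factor is weakly
equivalent to $B(G,G,*)\simeq *$. The realisation lemma gives (i).

For fixed $r$, the map $\beta$ is the projection
$B(*,\cP(O),E)\times G^r\to G^r$. So for (ii) we must show that
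$B(*,\cP(O),E)$ is weakly contractible when $O=\inter N$. Choose an object $y$
of $\cP(\inter V)$ with $N_y=N$, and by \eqref{eq:nonempty} a metric
$k\in\Riem^+(V\setminus\inter N)^{\rst}_{g_y,g}$. For each object $x$ of
$\cP(O)$, the space $\cP(x,y)$ is nonempty, by \eqref{eq:nonempty} with $(N,g_y)$
in place of $(V,g)$. Lemmas \ref{lem:complement}, \ref{lem:cancel} and
\ref{lem:moore} (i) now show that the natural map
\[
\cP(x,y)\lra E(x),\qquad c\longmapsto(0,c\cup k),
\]
is a weak equivalence. We may therefore replace $E$ by $\cP(\_,y)$.

In a fixed simplicial degree $q$ of the morphism spaces,
$B(*,\cP(O),\cP(\_,y))$ is the nerve of a poset. Its elements are the pairs
$(x,c)$ with $x\in\cP(O)$ and $c\in\cP(x,y)_q$, and $(x,c)\leq(x',c')$ if
$c=a\cup c'$ for a (necessarily unique) $a\in\cP(x,x')_q$. We claim that this
poset is directed. Given finitely many elements $(x_i,c_i)$, choose a closed
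collar of $\partial N$ in $N$ which misses all the $N_{x_i}$, and near which all
the $c_i$, and some metric in $\Riem^+(N)^{\rst}_{g_y}$, are equal to $dt^2+g_y$.
Remove this collar from $N$, and give the new boundary the translated collar and
the metric $g_y$. By Lemma \ref{lem:formal} (ii) the result is an object $y'$ of
$\cP(O)$, and $(y',\cyl)$ is an upper bound for the $(x_i,c_i)$. A directed poset
has contractible nerve, so the realisation lemma gives (ii).
\end{proof}

\begin{cor}\label{cor:invariance}
Let $V$ be a compact $d$-manifold and let $N\subset N'\subset\inter V$ be
domains. If $\partial V\to V$, $N\to V$ and $N'\to V$ are $2$-connected, then
$X(\inter N)\to X(\inter N')$ is a weak equivalence.
\end{cor}

\begin{proof}
By Theorem \ref{thm:input} (ii) there is a metric $g$ to which Proposition
\ref{prop:bar} applies. Then $T(\inter N)\to T(\inter N')$ commutes with weak
equivalences to $BG$, and so is a weak equivalence. Now use $\alpha$.
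\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{prop}\label{prop:open}
Let $W$ and $O$ be as in Theorem \ref{thm:C}, and let $N\subset O$ be a domain
such that $N\to W$ is $2$-connected. Then $X(\inter N)\to X(O)$ is a weak
equivalence.
\end{prop}

\begin{proof}
We show that every map
\[
f:(D^n,S^{n-1})\lra(|X(O)|,|X(\inter N)|)
\]
is homotopic, as a map of pairs, to a map into $|X(\inter N)|$. The image of $f$
lies in the realisation of a finite simplicial subset $Z\subset X(O)$, and only
finitely many domains $P$ occur as supports of simplices of $Z$. Enlarge each of
them by a thin external collar to a domain $P^+\subset O$. Treating larger
domains first, we can arrange that
\[
P\subset Q\ \Rightarrow\ P^+\subset Q^+\qquad\text{and}\qquad
P\subset\inter N\ \Rightarrow\ P^+\subset\inter N.
\]
Apply Lemma \ref{lem:spines} to the collection consisting of $O$, $\inter N$ and
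all the sets $\inter P^+$. For a simplex $\sigma$ of $Z$ with support $P$, put
\[
\Omega_\sigma:=\inter P^+,\qquad \Omega'_\sigma:=\inter D(\Omega_\sigma).
\]
Then $\sigma$ lies in $X(\Omega_\sigma)$, and for each face $\tau$ of $\sigma$ we
have $\Omega_\tau\subset\Omega_\sigma$ and $\Omega'_\tau\subset\Omega'_\sigma$.
Moreover, $X(\Omega'_\sigma)\to X(\Omega_\sigma)$ is a weak equivalence. This is
Corollary \ref{cor:invariance} for the domains $D(\Omega_\sigma)\subset P^+$,
where $V$ is $P^+$ with a further external collar.

We construct a homotopy $H:|Z|\times[0,1]\to|X(O)|$, starting at the inclusion,
such that for each closed cell $\sigma$
\[
H(\sigma\times[0,1])\subset|X(\Omega_\sigma)|\qquad\text{and}\qquad
H(\sigma\times\{1\})\subset|X(\Omega'_\sigma)|.
\]
Suppose that $H$ has been defined on the cells of dimension less than $p$, and
let $\sigma$ be a $p$-cell. Then $H$ is given on the disc
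$(\Delta^p\times\{0\})\cup(\partial\Delta^p\times[0,1])$. It maps this disc to
$|X(\Omega_\sigma)|$, and its boundary to $|X(\Omega'_\sigma)|$. The relative
homotopy groups of this pair vanish, so $H$ extends over $\Delta^p\times[0,1]$ as
required.

Every cell has $\Omega'_\sigma\subset\inter D(O)$. If $\sigma$ lies in
$X(\inter N)$, then also $\Omega_\sigma\subset\inter N$ and
$\Omega'_\sigma\subset\inter D(\inter N)$. So $H$ deforms $f$, through maps of
pairs, to a map into
\[
\bigl(|X(\inter D(O))|,\ |X(\inter D(\inter N))|\bigr).
\]
The domains $D(\inter N)\subset D(O)$ both have $2$-connected inclusions into
$W$. By Corollary \ref{cor:invariance} with $V=W$, the relative homotopy groups
of the last pair vanish. So we can deform the map further into
$|X(\inter D(\inter N))|\subset|X(\inter N)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:spines} there is a domain $N\subset O$ such that $N\to O$, and
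hence $N\to W$, is $2$-connected. Proposition \ref{prop:open} applies both to $O$
and to $\inter W$. So in
\[
X(\inter N)\lra X(O)\lra X(\inter W)
\]
the first map and the composite are weak equivalences, and hence so is the second
map. Finally, $X(\inter N)\simeq BG$ by Proposition \ref{prop:bar} with $V=W$.
\end{proof}

\section{The infinite loop space structure}\label{sec:gamma}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-space of disjoint simplices}

Write $n_+$ for the set $\{1,\ldots,n\}$ with a base-point added. A
\emph{$\Gamma$-space} is a functor $A$ from these pointed sets to pointed
simplicial sets with $A(0_+)=*$. It is \emph{special} if the map
$A(n_+)\to A(1_+)^n$ induced by the $n$ projections $n_+\to1_+$ is a weak
equivalence for each $n$. If $A$ is special and $A(1_+)$ is connected, then
$|A(1_+)|$ is weakly equivalent to an infinite loop space; see
\cite[Proposition 1.4]{Seg} or \cite[\S 4]{BF}.

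Let $W$ and $g$ be as in Theorem \ref{thm:B}, and put $U:=\inter W$.

\begin{defn}
Let $A(n_+)\subset X(U)^n$ consist of the tuples of simplices with pairwise
disjoint supports. For a pointed map $f:m_+\to n_+$, put
\[
f_*(\sigma_1,\ldots,\sigma_m):=
\Bigl(\sum_{f(i)=1}\sigma_i,\ \ldots,\ \sum_{f(i)=n}\sigma_i\Bigr).
\]
\end{defn}

By (X1) and (X2), this defines a $\Gamma$-space with $A(1_+)=X(U)$.

\begin{prop}\label{prop:special}
The $\Gamma$-space $A$ is special.
\end{prop}

\begin{proof}
The map $A(n_+)\to A(1_+)^n$ is the inclusion. By induction, it suffices to show
that the inclusion $A((n+1)_+)\subset A(n_+)\times X(U)$ is a weak equivalence.
For a simplex $a$ of $A(n_+)$, let $P_a$ be the union of the supports of its
entries, which is a domain. By (X1), the inclusion in question is the diagonal of
the map of bisimplicial sets given in bidegree $(p,q)$ by
\[
\coprod_{a\in A(n_+)_p}X(U\setminus P_a)_q\lra\coprod_{a\in A(n_+)_p}X(U)_q.
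\]
The set $U\setminus P_a$ is the interior of the compact manifold
$W\setminus\inter P_a$, and its inclusion into $W$ is $3$-connected by Lemma
\ref{lem:complement}. By Theorem \ref{thm:C}, the displayed map is a weak
equivalence for each fixed $p$. The realisation lemma completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:C} we have $A(1_+)\simeq BG$, which is connected. So $BG$ is
weakly equivalent to an infinite loop space, by Proposition \ref{prop:special}.
By Lemma \ref{lem:moore}, the monoid $G$ is grouplike and models concatenation of
stable metrics. Therefore
\[
\bigl(\Riem^+([0,1]\times M)^{\st}_{g,g},\mu\bigr)\simeq G\simeq\Omega BG
\simeq\Omega|A(1_+)|
\]
as $E_1$-spaces, and the last space is an infinite loop space whose underlying
$E_1$-structure is composition of loops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
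Let $g_\circ$ be the round metric on $S^{d-1}$, and let
$g_{\tor}\in\Riem^+(D^d)_{g_\circ}$ be a torpedo metric. Chernysh's theorem
\cite{Che}, \cite[Theorems 1.2 and 1.6]{EF} says that requiring psc metrics to
equal $g_{\tor}$ on a given disc in the interior of a manifold does not change
the weak homotopy type of the space of psc metrics with given boundary value. In
other words, $g_{\tor}$ is right stable. So Theorem \ref{thm:B} applies with
$W=D^d$, and the map
\[
\Riem^+([0,1]\times S^{d-1})_{g_\circ,g_\circ}\lra\Riem^+(S^d),\qquad
c\longmapsto g_{\tor}\cup c\cup g_{\tor},
\]
is a weak equivalence. A connected sum is formed by removing a torpedo from each
summand and gluing, so on $\pi_0$ this map takes concatenation to connected sum
(see also \cite[\S 4]{Fre}).

It remains to see that the invertible components of the source are the stable
ones. Stable metrics are invertible by Lemma \ref{lem:moore}. Conversely, let
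$c'$ be inverse to $c$. Among the three consecutive maps $\mu(c,\_)$,
$\mu(c',\_)$, $\mu(c,\_)$, the first two and the last two compose to weak
equivalences, by Theorem \ref{thm:input} (i). So all three are weak equivalences.
Thus $c$ is right stable, and it is stable by Theorem \ref{thm:input} (iii).
\end{proof}

\end{document}
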